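\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{P_{\max}}

\title[KDE with Riemann integrable kernels on manifolds]{A short proof of strong uniform consistency with rates for kernel density estimators with Riemann integrable kernels on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Wu proved an $L^\infty$ convergence rate for kernel density estimation on a compact submanifold of Euclidean space, for isotropic kernels whose only regularity is Riemann integrability. We give a short, self-contained proof of their theorem. A large error at one point forces a large error, on a whole ball, for the upper or the lower envelope of the kernel, and Markov's inequality for an integrated exponential moment shows that this is unlikely. The argument uses no Vapnik--Chervonenkis theory, no covering numbers and no approximation by step functions. It also improves the bound: the partition number leaves the exponent, and the ambient dimension leaves the probability estimate.
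\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Wu and Wu \cite[Theorem 2.3]{WW}. Let $M\subset\R^p$ be a smooth compact embedded $d$-dimensional submanifold without boundary, and let $x_1,\dots,x_n$ be independent samples from a density $P$ on $M$. For a kernel $K:[0,\infty)\to\R$ and a bandwidth $\epsilon=\epsilon_n>0$, the kernel density estimator (KDE) is
\begin{equation}\label{eq:kde}
K_n(x)=\frac1{n\epsilon^d}\sum_{i=1}^n K\left(\frac{|x_i-x|}{\epsilon}\right),
\end{equation}
where $|\cdot|$ is the Euclidean norm. We prove the following.
\begin{enumerate}
\item A single deviation inequality bounds $\sup_x|K_n(x)-\E K_n(x)|$ in terms of the integrated oscillation of the kernel. See Proposition \ref{prop:dev}.
\item Three choices of its parameters give the variance bounds for kernels with polynomial decay, for kernels with compact support and for step kernels. See Theorem \ref{thm:var}.
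\item Adding a bias estimate gives all three parts of \cite[Theorem 2.3]{WW}, with a smaller probability of failure. See Theorem \ref{thm:main} and Remark \ref{rem:log}.
\end{enumerate}
The results of \cite[Sections 3 and 4]{WW}, on kernels defined through charts and on $L^1$ convergence, are separate theorems and are not treated here.

Irregular kernels are of interest because manifold learning algorithms can produce kernels that the user never chose, as explained in \cite{WW}. The difficulty is that $K_n$ then has no pointwise modulus of continuity. The earlier work closest to ours is the following.
\begin{enumerate}
\item In Euclidean space, uniform consistency with discontinuous kernels goes back to Bertrand-Retali \cite{BR} and to Devroye and Wagner \cite{DW}.
\item Rates for kernels that generate a Vapnik--Chervonenkis (VC) class are proved in \cite{GG}, and in \cite{KSRW} for measures of low intrinsic dimension. The recent bounds on manifolds in \cite{BP} are for the Gaussian kernel. A Riemann integrable kernel need not generate a VC class \cite[Example 2.3]{WW}, so these results do not cover the present setting.
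\item The proof in \cite{WW} adapts \cite{DW}. It approximates the kernel by a step function on ambient rectangles, controls an exceptional set, approximates the tail by a second step function, and applies a localized VC inequality to the rectangles. Regression estimators with general kernels on manifolds are studied in \cite{BT}, and empirical integral operators with discontinuous kernels in \cite{Dias}.
\end{enumerate}

Our proof combines classical ideas. Trapping a function between two envelopes is the bracketing method of Blum \cite{Blum} and DeHardt \cite{DeH}. Bounding a supremum by integrating an exponential moment over a set on which large values persist is the device of Salem and Zygmund \cite{SZ} for random trigonometric polynomials. The moment estimate is the one behind Bernstein's inequality. The radial change of variables in Lemma \ref{lem:radial} is essentially the map $\phi_x$ that \cite[Appendix B]{WW} uses for the bias; we reprove it and use it for the variance too. Our contribution is the observation that these ingredients suffice. Because the kernel is isotropic, moving $x$ only perturbs its scalar argument, so the ambient geometry never has to be discretized.

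Throughout, $dV$ is the volume measure of $M$, $d_M$ is the geodesic distance, $B(x,r)=\{y\in M:|y-x|<r\}$, and $\nu_d$ is the volume of the unit ball in $\R^d$. For $f:[0,\infty)\to\R$ we put $\|f\|_1=\int_{\R^d}|f(|v|)|\,dv$, and we define $f_n$ by \eqref{eq:kde} with $f$ in place of $K$. The norm $\|\cdot\|_\infty$ is the supremum over all of $M$. We always assume $P\le\Pm$, where $\Pm\ge1$ without loss of generality.

\section{Kernel density estimation with isotropic Riemann integrable kernels}

The hypotheses are those of \cite{WW}.

\begin{assumption}\label{ass:K}
The kernel $K$ is Riemann integrable on bounded intervals and $\int_{\R^d}K(|v|)\,dv=1$. For some $\rho>0$, the kernel and the accuracy parameter $\gamma\in(0,1)$ fall under one of three cases.
\begin{enumerate}[(I)]
\item $|K|\le K_{\sup}$, and $|K(t)|\le t^{-\alpha}$ for $t\ge\rho$, where $\alpha>d$. Here we require $\gamma<\rho^{-\alpha}$ and put $\eta=\gamma^{-1/\alpha}$, so that $\eta>\max\{\rho,1\}$.
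\item $|K|\le K_{\sup}$, and $K$ vanishes on $(\rho,\infty)$. Here we put $\eta=\rho$.
\item $K=\sum_{j=1}^Jc_j\chi_{[a_j,b_j]}$ with $|c_j|\le K_{\sup}$ and $0\le a_j\le b_j\le\rho$.
\end{enumerate}
\end{assumption}

\begin{definition}[Partition number]\label{def:N}
Fix $D>1$, depending only on $M$. In cases (I) and (II), $N=N(\gamma)$ is the least number of congruent closed cubes $Q$ into which $[-D\eta,D\eta]^d$ can be divided so that
\[
\sum_Q\Big(\sup_{v\in Q}K(|v|)-\inf_{v\in Q}K(|v|)\Big)\operatorname{vol}(Q)<\gamma^2 .
\]
\end{definition}

This number is finite because $K(|\cdot|)$ is bounded and almost everywhere continuous. In \cite{WW}, $D$ is a bi-Lipschitz constant $D_{lip}$, which exceeds $1$ because $M$ is not an affine plane, and $\eta=\rho$ is the choice made in the proof there for compact support.

Apart from $D$, the manifold enters only through a radius $r_0\in(0,1]$, given by Lemma \ref{lem:radial}, below which Euclidean balls in $M$ are nearly flat. It plays the role of the chart radius $\lambda$ in \cite{WW}. Like that radius, it reflects the second fundamental form and the separation between different sheets of $M$. We put
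\[
R=\frac{r_0}{2\epsilon},\qquad \bar K=K\chi_{[0,R]} .
\]

Constants may change from line to line, and $C_d$ depends only on $d$. The constants $C,c>0$ depend only on $(d,\alpha,\Pm,K_{\sup})$ in case (I), on $(d,\Pm,K_{\sup})$ in case (II), and on $(d,\rho,\Pm)$ in case (III). A constant $C'$ may also depend on $\rho$, $J$, $K_{\sup}$ and the H\"older constant $C_P$ below. Finally, $c_0\in(0,1]$ depends only on $M$, on $\rho$ and, in case (I), on $\alpha$.

\subsection{Variance analysis}

For a bounded $f:[0,\infty)\to\R$ and $h>0$, define the envelopes and the integrated oscillation
\[
f^+(t)=\sup_{s\ge0,\ |s-t|<h}f(s),\qquad f^-(t)=\inf_{s\ge0,\ |s-t|<h}f(s),\qquad \omega_f(h)=\|f^+-f^-\|_1 .
\]
The envelopes are semicontinuous, hence Borel. All the probability in this note is contained in the next statement.

\begin{proposition}\label{prop:dev}
Let $f$ be Lebesgue measurable, with $|f|\le f_{\sup}$ and $f=0$ on $(R,\infty)$. Let $0<h\le R$ and $0<\tau\le1$, and let $A>0$ satisfy $A\ge\|f\|_1+\omega_f(h)$. Then
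\[
\|f_n-\E f_n\|_\infty\le2\Pm\big(A\tau+\omega_f(h)\big)
\]
outside an event of probability at most
\[
C_d\,(h\epsilon)^{-d}e^{-\xi},\qquad\text{where}\quad \xi=\frac{\Pm A}{2f_{\sup}}\,n\epsilon^d\tau^2 .
\]
\end{proposition}

Applying this to $f=\bar K$ gives the following bounds. Both proofs are in Appendix \ref{app:A}.

\begin{theorem}\label{thm:var}
Let Assumption \ref{ass:K} hold.
\begin{enumerate}
\item In case \textup{(I)}, let $\epsilon\le c_0\gamma^{1/(\alpha-d)}$, where $c_0$ does not depend on $\rho$. Then $\|K_n-\bar K_n\|_\infty\le\gamma$ for every sample, and $\|\bar K_n-\E\bar K_n\|_\infty\le C\gamma^{1-d/\alpha}$ outside an event of probability at most
\[
C\,N(\gamma)\,\epsilon^{-d}\exp\{-c\,n\epsilon^d\gamma^{2-d/\alpha}\}.
\]
\item In case \textup{(II)}, let $\epsilon\le c_0$. Then $\bar K=K$, and $\|K_n-\E K_n\|_\infty\le C'\gamma$ outside an event of probability at most
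\[
C\,N(\gamma)\,\epsilon^{-d}\exp\{-c\,n\epsilon^d\gamma^2\}.
\]
\item In case \textup{(III)}, the statement in \textup{(2)} holds with probability bound
\[
C\,(\gamma\epsilon)^{-d}\exp\{-c\,n\epsilon^d\gamma^2\}.
\]
\end{enumerate}
\end{theorem}

In case (I), $\E K_n$ is within $\gamma$ of $\E\bar K_n$ whenever it is defined. So part (1) also gives the variance theorem \cite[Theorem 2.1]{WW}, once its probability bound is weakened as in the proof of Theorem \ref{thm:main}.

\subsection{Bias analysis}

This is the only step that needs regularity of the density.

\begin{assumption}\label{ass:P}
There are $C_P>0$ and $\kappa\in(0,1]$ such that $|P(x)-P(y)|\le C_P\,d_M(x,y)^\kappa$ for all $x,y\in M$.
\end{assumption}

\begin{theorem}\label{thm:bias}
Let Assumptions \ref{ass:K} and \ref{ass:P} hold. Suppose $\epsilon\le c_0\gamma^{2\alpha/(\alpha-d)}$ in case \textup{(I)}, and $\epsilon\le c_0\gamma$ in cases \textup{(II)} and \textup{(III)}. Then $\|\E\bar K_n-P\|_\infty\le C'\gamma^\kappa$.
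\end{theorem}

\subsection{Putting the two estimates together}

We can now state the main theorem. It is proved, along with Theorem \ref{thm:bias}, in Appendix \ref{app:B}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:K} and \ref{ass:P} hold. There are constants $\Omega_1,\Omega_2,\Omega_3>0$, with the dependence allowed for $C'$, $c$ and $c_0$ respectively, such that the following hold for every $n\ge1$.
\begin{enumerate}
\item In case \textup{(I)}, if $\epsilon\le\Omega_3\gamma^{2\alpha/(\alpha-d)}$, then $\|K_n-P\|_\infty\le\Omega_1(\gamma^{1-d/\alpha}+\gamma^\kappa)$ with probability at least
\[
1-3n^d\exp\left\{-\Omega_2\,n\epsilon^{d+d^2/\alpha}\,\frac{\gamma^{2-d/\alpha}}{N(\gamma)^2}\right\}.
\]
\item In case \textup{(II)}, if $\epsilon\le\Omega_3\gamma$, then $\|K_n-P\|_\infty\le\Omega_1\gamma^\kappa$ with probability at least
\[
1-3n^d\exp\left\{-\Omega_2\,\frac{n\epsilon^d\gamma^2}{N(\gamma)^2}\right\}.
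\]
\item In case \textup{(III)}, if $\epsilon\le\Omega_3\gamma$, then $\|K_n-P\|_\infty\le\Omega_1\gamma^\kappa$ with probability at least
\[
1-3n^d\exp\{-\Omega_2\,n\epsilon^d\gamma^2\}.
\]
\end{enumerate}
In each case the probability of failure also obeys the corresponding bound of Theorem \ref{thm:var}.
\end{theorem}

In \cite[Theorem 2.3]{WW}, the factor $3n^d$ is replaced by the larger $8(2n)^{2p^2+2p}$ in (1) and (2) and by $8(2n)^{p+2}$ in (3). Parts (2) and (3) are stated there under the stronger condition $\epsilon\le\Omega_3\gamma^2$. Note also that our $\Omega_1$ and $\Omega_2$ depend on $M$ only through $d$.

Suppose $\epsilon_n\to0$ and $n\epsilon_n^d/\log n\to\infty$. For fixed $\gamma$ the bounds of Theorem \ref{thm:var} are then summable in $n$. The Borel--Cantelli lemma, applied along a sequence $\gamma\to0$, gives $\|K_n-P\|_\infty\to0$ almost surely in all three cases.

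\begin{remark}\label{rem:log}
In case (III), let $n\ge2$ and $\gamma_n^2=(d+4)\log n/(\Omega_2n\epsilon^d)$. If $\gamma_n<1$ and $\epsilon\le\Omega_3\gamma_n$, then part (3) with $\gamma=\gamma_n$ shows that
\[
\|K_n-P\|_\infty\le C'\left(\frac{\log n}{n\epsilon^d}\right)^{\kappa/2}
\]
with probability at least $1-3n^{-4}>1-n^{-2}$. This is the closing assertion of \cite[Theorem 2.3]{WW}. It is printed there with only the conditions $\epsilon_n\to0$ and $\epsilon_n\le\Omega_3$, but it is proved for the choice $\epsilon=\Omega_3\gamma^2$ with $\gamma<1$, which we cover.

Some restriction on $\epsilon$ is needed in each direction. Let $K$ be a multiple of $\chi_{[0,1]}$. If $P(y)=P(x)+d_M(x,y)^\kappa$ near a point $x$, with $\kappa<1$, then the bias at $x$ has order $\epsilon^\kappa$, so the assertion fails for $\epsilon_n=1/\log n$. It also fails when $\epsilon_n\to0$ fast enough, because $K_n(x_1)\ge K(0)/(n\epsilon^d)$.
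\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} E.~Bae and W.~Polonik. Kernel smoothing on manifolds. arXiv:2601.16777, 2026.

\bibitem{BR} M.~Bertrand-Retali. Convergence uniforme d'un estimateur de la densit\'e par la m\'ethode du noyau. {\em Rev. Roumaine Math. Pures Appl.}, 23:361--385, 1978.

\bibitem{Blum} J.~R. Blum. On the convergence of empiric distribution functions. {\em Ann. Math. Statist.}, 26:527--529, 1955.

\bibitem{BT} S.~Bouzebda and N.~Taachouche. Rates of the strong uniform consistency for the kernel-type regression function estimators with general kernels on manifolds. {\em Math. Methods Statist.}, 32:27--80, 2023.

\bibitem{DeH} J.~DeHardt. Generalizations of the Glivenko--Cantelli theorem. {\em Ann. Math. Statist.}, 42:2050--2055, 1971.

\bibitem{DW} L.~P. Devroye and T.~J. Wagner. The strong uniform consistency of kernel density estimates. In {\em Multivariate Analysis V}, pages 59--77, 1980.

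\bibitem{Dias} M.~Dias. Spectral convergence of empirical integral operators with discontinuous kernels. arXiv:2604.09355, 2026.

\bibitem{GG} E.~Gin\'e and A.~Guillou. Rates of strong uniform consistency for multivariate kernel density estimators. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 38:907--921, 2002.

\bibitem{KSRW} J.~Kim, J.~Shin, A.~Rinaldo and L.~Wasserman. Uniform convergence rate of the kernel density estimator adaptive to intrinsic volume dimension. In {\em International Conference on Machine Learning}, 2019. arXiv:1810.05935.

\bibitem{SZ} R.~Salem and A.~Zygmund. Some properties of trigonometric series whose terms have random signs. {\em Acta Math.}, 91:245--301, 1954.

\bibitem{WW} H.-T. Wu and N.~Wu. Strong uniform consistency with rates for kernel density estimators with general kernels on manifolds. {\em Inf. Inference}, 11:781--799, 2022. arXiv:2007.06408, whose numbering we follow.

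\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:dev} and Theorem \ref{thm:var}}\label{app:A}

\subsection{Radial integration on the manifold}

\begin{lemma}\label{lem:radial}
There is $r_0\in(0,1]$ such that every $x\in M$ admits a diffeomorphism $\Psi_x:\{v\in\R^d:0<|v|<r_0\}\to B(x,r_0)\setminus\{x\}$, with $\Psi_x^*dV=w_x(v)\,dv$, for which
\[
|\Psi_x(v)-x|=|v|,\qquad d_M(\Psi_x(v),x)\le2|v|,\qquad |w_x(v)-1|\le\frac{|v|}{2r_0}.
\]
\end{lemma}

\begin{proof}
By compactness, every $O(\cdot)$ below is uniform in $x$ and in the unit vector $\theta\in T_xM\cong\R^d$. The geodesic $\sigma(s)=\exp_x(s\theta)$ has unit speed, and its acceleration in $\R^p$ is bounded by the second fundamental form. Hence $\sigma(s)-x=s\sigma'(s)+O(s^2)$, and $r(s)=|\sigma(s)-x|$ satisfies
\[
r(s)=s+O(s^2),\qquad r'(s)=\frac{\langle\sigma(s)-x,\sigma'(s)\rangle}{r(s)}=1+O(s).
\]
Choose $s_0$ below the injectivity radius with $r'\ge1/2$ on $(0,s_0]$, so that $s\le2r(s)$ there. As $M$ is compact and embedded, there is $r_0\le\min\{1,s_0/2\}$ such that $|y-x|<r_0$ implies $d_M(x,y)<s_0$. Thus $(r,\theta)\in(0,r_0)\times S^{d-1}$ are coordinates on $B(x,r_0)\setminus\{x\}$, and we set $\Psi_x(r(s)\theta)=\sigma(s)$. The volume element in geodesic polar coordinates becomes
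\[
dV=(1+O(s^2))\,s^{d-1}\,ds\,d\theta=(1+O(r))\,r^{d-1}\,dr\,d\theta .
\]
Decreasing $r_0$ makes the last $O(r)$ at most $r/(2r_0)$ in absolute value.
\end{proof}

In particular, for every $z\in M$ and every measurable $g\ge0$ that vanishes on $[2R,\infty)$,
\begin{equation}\label{eq:radial}
\tfrac12\,\epsilon^d\|g\|_1\le\int_Mg\left(\frac{|y-z|}{\epsilon}\right)dV(y)\le2\epsilon^d\|g\|_1 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:dev}}

We take $C_d\ge e$. Since $h\epsilon\le1$, there is nothing to prove unless $\xi\ge1$. The envelopes $f^\pm$ vanish on $[2R,\infty)$ and satisfy $|f^\pm|\le f_{\sup}$ and $\|f^\pm\|_1\le A$. Put $Z^\pm=(f^\pm)_n-\E(f^\pm)_n$.

\smallskip
\noindent\emph{Step 1: a deviation persists on a ball.}
Let $z\in B(x,h\epsilon)$. For every $y$, the numbers $|y-x|/\epsilon$ and $|y-z|/\epsilon$ differ by less than $h$. Hence $(f^-)_n(z)\le f_n(x)\le(f^+)_n(z)$, and the same holds for the expectations. By \eqref{eq:radial}, $\E(f^+)_n(z)-\E(f^-)_n(z)\le2\Pm\,\omega_f(h)$. Therefore
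\begin{equation}\label{eq:persist}
|f_n(x)-\E f_n(x)|\le\max_\pm|Z^\pm(z)|+2\Pm\,\omega_f(h)\qquad\text{for all }z\in B(x,h\epsilon).
\end{equation}

\noindent\emph{Step 2: an integrated exponential moment.}
Let $\lambda=\tau/(2f_{\sup})$ and
\[
W=\sum_\pm\int_M\Big(\cosh\big(\lambda n\epsilon^dZ^\pm(z)\big)-1\Big)\,dV(z).
\]
Fix a sign and write $g=f^\pm$. The variable $U(z)=\lambda n\epsilon^dZ^\pm(z)$ is a sum of $n$ independent centered variables, each of absolute value at most $1$. Their variances add up to at most
\[
m(z)=n\lambda^2\,\E\,g\left(\frac{|x_1-z|}{\epsilon}\right)^2 .
\]
Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\E\cosh U(z)\le e^{m(z)}$. Now $\|g^2\|_1\le f_{\sup}A$. Applying \eqref{eq:radial} first in the variable $x_1$, and then in the variable $z$ after Fubini's theorem, gives
\[
m(z)\le2\Pm\,n\lambda^2\epsilon^df_{\sup}A=\xi,\qquad \int_Mm\,dV\le2n\lambda^2\epsilon^df_{\sup}A\le\xi .
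\]
By convexity, $e^{m(z)}-1\le e^\xi m(z)/\xi$. Integrating in $z$ and adding the two signs yields $\E W\le2e^\xi$.

\smallskip
\noindent\emph{Step 3: Markov's inequality.}
Suppose that $|f_n(x)-\E f_n(x)|>2\Pm(A\tau+\omega_f(h))$ for some $x$. By \eqref{eq:persist},
\[
\max_\pm\lambda n\epsilon^d|Z^\pm(z)|>\lambda n\epsilon^d\cdot2\Pm A\tau=2\xi\qquad\text{for all }z\in B(x,h\epsilon).
\]
This ball has volume at least $\frac12\nu_d(h\epsilon)^d$ by \eqref{eq:radial}, and $\cosh2\xi-1\ge\frac14e^{2\xi}$ because $\xi\ge1$. So the event $W\ge\frac18\nu_d(h\epsilon)^de^{2\xi}$ occurs. By Markov's inequality, its probability is at most $16\,\nu_d^{-1}(h\epsilon)^{-d}e^{-\xi}$. \qed

\subsection{From the partition number to the oscillation}

\begin{lemma}\label{lem:osc}
Let $h=\eta N^{-1/d}$. In case \textup{(I)}, if $R\ge\sqrt d\,D\eta$, then $\omega_{\bar K}(h)\le C\gamma\eta^d$. In case \textup{(II)}, if $R\ge\rho$, then $\omega_{\bar K}(h)\le C_d\gamma^2$.
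\end{lemma}

\begin{proof}
Put $L=D\eta$. In both cases $\bar K(|\cdot|)=K(|\cdot|)$ on $[-L,L]^d$. Extend the partition of Definition \ref{def:N} to a tiling of $\R^d$ by closed cubes of side $a=2LN^{-1/d}>h$, and let $o(Q)$ be the oscillation of $\bar K(|\cdot|)$ on $Q$.

Let $v\in Q$. Every $s\ge0$ with $|s-|v||<h$ is the norm of a point $u$ with $|u-v|<h$. This point lies in one of the $3^d$ cubes $Q'$ that meet $Q$. Since $Q$ and $Q'$ share a point, $|\bar K(s)-\bar K(|v|)|\le o(Q)+o(Q')$. Consequently
\[
\bar K^+(|v|)-\bar K^-(|v|)\le4\sum_{Q'\cap Q\ne\emptyset}o(Q'),\qquad\text{and so}\qquad\omega_{\bar K}(h)\le4\cdot3^d\sum_Qo(Q)\,a^d .
\]
The $N$ original cubes contribute less than $\gamma^2$ to the last sum. On every other cube, $|v|\ge L>\rho$. In case (II) such cubes contribute nothing. In case (I), their diameter is at most $2\sqrt d\,L$, so any two points of one such cube have norms within a factor $1+2\sqrt d$. Thus $o(Q)\le C|v|^{-\alpha}$ for all $v\in Q$, and these cubes contribute at most
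\[
C\int_{|v|\ge\eta}|v|^{-\alpha}\,dv\le C\eta^{d-\alpha}=C\gamma\eta^d .
\]
Finally, $\gamma^2\le\gamma\eta^d$ in case (I).
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

In each case we apply Proposition \ref{prop:dev} with $f=\bar K$ and $\tau=\gamma$.

\smallskip
\noindent\emph{Case \textup{(I)}.}
Take $c_0=\min\{r_0/(2\sqrt d\,D),\,(r_0/2)^{\alpha/(\alpha-d)}\}$. Since $\gamma^{1/(\alpha-d)}\le1/\eta$, we have $R\ge\sqrt d\,D\eta>\rho$. Hence
\[
\|K_n-\bar K_n\|_\infty\le\epsilon^{-d}R^{-\alpha}=(2/r_0)^\alpha\epsilon^{\alpha-d}\le\gamma .
\]
Let $h=\eta N^{-1/d}\le R$, so that $h^{-d}\le N$. We have $\|\bar K\|_1\le\nu_dK_{\sup}\eta^d+C\eta^{d-\alpha}\le C\eta^d$, and $\omega_{\bar K}(h)\le C\gamma\eta^d$ by Lemma \ref{lem:osc}. So we may take $A=C\eta^d$ and $f_{\sup}=K_{\sup}$. The error is at most $C\gamma\eta^d=C\gamma^{1-d/\alpha}$, and $\xi=c\,n\epsilon^d\gamma^{2-d/\alpha}$.

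\smallskip
\noindent\emph{Case \textup{(II)}.}
Take $c_0=\min\{1,r_0/(2\rho)\}$, so that $R\ge\rho$ and $\bar K=K$. Let $h=\rho N^{-1/d}$ and $f_{\sup}=K_{\sup}$. The normalization of $K$ gives $1\le\|K\|_1\le\nu_dK_{\sup}\rho^d$, whence $h^{-d}\le\nu_dK_{\sup}N$. By Lemma \ref{lem:osc}, $\omega_K(h)\le C_d\gamma^2$, so $A=\|K\|_1+\omega_K(h)$ lies in $[1,C']$. The error is at most $C'\gamma$, and $\xi\ge c\,n\epsilon^d\gamma^2$.

\smallskip
\noindent\emph{Case \textup{(III)}.}
Take the same $c_0$, and let $h=\gamma\rho$ and $f_{\sup}=JK_{\sup}$. The two envelopes of $\chi_{[a_j,b_j]}$ differ only within distance $h$ of $a_j$ or $b_j$. The corresponding shells in $\R^d$ have volume at most $C_d\rho^{d-1}h$. Oscillation is subadditive, so $\omega_K(h)\le C_df_{\sup}\rho^d\gamma$, and we may take $A=C_df_{\sup}\rho^d$. The error is at most $C'\gamma$, while $\xi=c\,n\epsilon^d\gamma^2$ and $(h\epsilon)^{-d}=\rho^{-d}(\gamma\epsilon)^{-d}$. \qed

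\section{Proof of Theorem \ref{thm:bias} and Theorem \ref{thm:main}}\label{app:B}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Fix $x$. Let $G(v)=P(\Psi_x(\epsilon v))\,w_x(\epsilon v)$ for $0<|v|\le R$, and $G(v)=0$ otherwise. Lemma \ref{lem:radial} and the normalization of $K$ give
\[
\E\bar K_n(x)-P(x)=\int_{\R^d}K(|v|)\,\big(G(v)-P(x)\big)\,dv .
\]
Everywhere, $|G-P(x)|\le2\Pm$. For $0<|v|\le\gamma R$ we have $d_M(\Psi_x(\epsilon v),x)\le\gamma$ and $|w_x(\epsilon v)-1|\le\gamma$, so $|G(v)-P(x)|\le(\Pm+C_P)\gamma^\kappa$. Therefore
\[
|\E\bar K_n(x)-P(x)|\le(\Pm+C_P)\,\|K\|_1\,\gamma^\kappa+2\Pm\int_{|v|>\gamma R}|K(|v|)|\,dv ,
\]
where $\|K\|_1\le C'$. Take $c_0=r_0/(2\max\{\rho,1\})$, so that $\gamma R\ge\rho$. In cases (II) and (III) the last integral vanishes. In case (I) we also have $\gamma R\ge\gamma^{-(\alpha+d)/(\alpha-d)}$, so the integral is at most $C(\gamma R)^{d-\alpha}\le C\gamma^{\alpha+d}\le C\gamma^\kappa$.
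\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega_3$ be the smaller of the constants $c_0$ in Theorems \ref{thm:var} and \ref{thm:bias}. Both theorems then apply, and
\[
\|K_n-P\|_\infty\le\|K_n-\bar K_n\|_\infty+\|\bar K_n-\E\bar K_n\|_\infty+\|\E\bar K_n-P\|_\infty
\]
gives the stated error outside the event of Theorem \ref{thm:var}.

It remains to weaken the bound on the probability of that event to the stated form. Write the exponential in Theorem \ref{thm:main} as $e^{-\Omega_2Y}$. Let $H=N\epsilon^{-d}$ in cases (I) and (II), and $H=(\gamma\epsilon)^{-d}$ in case (III). Because $\epsilon,\gamma\le1\le N$, in all three cases the probability is at most $CHe^{-cY}$, and $H\le(n/Y)^d$. Put $\Omega_2=\min\{c,1/C,1\}$. If $\Omega_2Y\ge1$, then
\[
CHe^{-cY}\le C(\Omega_2n)^de^{-\Omega_2Y}\le n^de^{-\Omega_2Y}.
\]
If $\Omega_2Y<1$, then $3n^de^{-\Omega_2Y}>1$ and the claim is trivial.
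\end{proof}

\end{document}
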